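# A short proof of the Bestvina–Mess formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov proved that a $\mathcal Z$-boundary $Z$ of a group, with or without torsion, satisfies the Bestvina–Mess formula in the form
$$\dim_R Z=gcd_R(Z)$$
for every principal ideal domain $R$. We give a short proof of this theorem. An induction along the Mayer–Vietoris resolution of a union of balls replaces the construction of controlled cochain homotopies on an inverse sequence of nerves. A single contraction of the compactification replaces the use of dimensionally essential points.

## §1 Introduction

Let $\bar X$ be a compact metrizable absolute retract (AR). A closed set $Z\subset\bar X$ is a *Z-set* if some homotopy $H_t:\bar X\to\bar X$ starts at the identity and has image disjoint from $Z$ at every time $t>0$. We use Dranishnikov's version [Dr] of a definition of Bestvina [Be].

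**Definition.** A *$\mathcal Z$-structure* on a group $\Gamma$ is a pair $(\bar X,Z)$ such that

1. $\bar X$ is a compact AR;
2. $Z\subset\bar X$ is a Z-set;
3. $X=\bar X\setminus Z$ carries a metric and an isometric, properly discontinuous, cocompact action of $\Gamma$;
4. $\bar X$ is dominated by the Higson compactification of $X$.

Write $B_r(x)$ and $N_r(S)$ for open balls and open neighborhoods in $X$. Axiom 4 means that for every continuous $f:\bar X\to\mathbf R$ and all $r,\epsilon>0$, we have $\operatorname{diam}f(B_r(x))<\epsilon$ for $x$ outside a compact subset of $X$. We need only the following consequence.

$(*)$ *If $Y\subset\bar X$ is closed and $r>0$, then $Z\cap Cl_{\bar X}N_r(Y\cap X)\subset Y$.*

Indeed, given $z\in Z\setminus Y$, choose $f$ with $f(z)=1$ and $f|_Y=0$. Then $f<1/2$ on $N_r(Y\cap X)$ outside a compact subset of $X$, so $z$ is not in the closure of $N_r(Y\cap X)$. Taking $Y$ to be a point of $X$ shows that bounded sets have compact closure in $X$.

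The *cohomological dimension* and the *global cohomological dimension* of $Z$ over $R$ are defined by means of Čech cohomology:
$$\dim_RZ=\sup\{k\mid H^k_c(V;R)\ne0\text{ for some open }V\subset Z\},$$
$$gcd_R(Z)=\sup\{k\mid H^k(Z;R)\neq0\}.$$

Bestvina and Mess [BM] showed that $\dim_R\partial\Gamma=cd_R\Gamma-1$ for torsion free hyperbolic groups, and Bestvina [Be] carried this over to torsion free groups with a $\mathcal Z$-structure. For these groups the formula amounts to $\dim_RZ=gcd_R(Z)$. Geoghegan and Ontaneda [GO] proved the latter equality over $\mathbf Z$ for cocompact proper CAT(0) spaces, using geodesic retractions. Dranishnikov [Dr] proved it for all $\mathcal Z$-structures. Later variants and extensions, which build on [BM] and [Dr], appear in [EW], [GM], [Ma] and [MW].

The aim of this note is to simplify the proof of the general case. We keep the strategy of [BM] and [Dr]: a class of high degree supported in an open set $U\subset X$ dies in a neighborhood of $U$ of fixed radius, and such a thickening is invisible on $Z$. The two main steps are carried out differently.

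For the first step, [Dr] uses uniform contractibility, a bounded homotopy inverse of the map to a nerve, an inverse sequence of finer nerves, and cochain homotopies with controlled supports in the limit complex. We use one diagram chase for a union of balls (Lemma 2), which needs only the basic properties of sheaf cohomology. For the second step, [Dr] localizes at a dimensionally essential point supplied by a lemma of Alexandroff. We show directly that $H^k_c(V;R)=0$ for every open $V\subset Z$ and every $k>gcd_R(Z)$.

## §2 Equality of the two dimensions of a $\mathcal Z$-boundary

**Theorem 1** (Dranishnikov). *If $(\bar X,Z)$ is a $\mathcal Z$-structure on a group $\Gamma$ and $R$ is a principal ideal domain, then*
$$\dim_RZ=gcd_R(Z).$$

We may assume $Z\neq\emptyset$, and we omit the coefficients $R$. Since $X$ is locally compact and $X/\Gamma$ is compact, we can fix a compact set $C\subset X$ with $\Gamma C=X$.

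We use the following standard facts about locally compact metrizable spaces. See [Br, Chapters II, III] or [Iv, Chapter III] for (a) and (b), and [Mi] for (c).

**(a)** For a compact pair $(P,Q)$ there is a natural isomorphism $H^*(P,Q)=H^*_c(P\setminus Q)$. For $F$ closed in $W$ there is an exact sequence
$$H^k_c(W)\to H^k_c(F)\xrightarrow{\ \delta\ }H^{k+1}_c(W\setminus F),$$
natural for inclusions $(W',W'\cap F)\subset(W,F)$ with $W'$ open in $W$.

**(b)** The functor $H^*_c(X;-)$ takes short exact sequences of sheaves to long exact sequences, and commutes with direct sums and direct limits. For $U\subset X$ open, let $R_U$ be the constant sheaf on $U$ extended by zero. Then $H^*_c(X;R_U)=H^*_c(U)$, compatibly with inclusions of open sets.

**(c)** An open subset of an AR, being an ANR, has the homotopy type of a CW complex.

The first lemma, and the idea of deducing it from finite generation, come from [GO, Proposition 2.1] and [Dr, Proposition 2]. Working in $\bar X$ lets us prove it without a nerve.

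**Lemma 1.** *Suppose $H^j_c(X)=0$. Then for every $r>0$ there is $t\geq r$ such that $H^j_c(B_r(x))\to H^j_c(B_t(x))$ is zero for all $x\in X$.*

*Proof.* It suffices to treat $x\in C$. Put $U=N_r(C)$ and $U'=N_{r+1}(C)$. Since $\bar X$ is contractible, (a) identifies $H^j_c(U)\to H^j_c(U')$ with the restriction
$$\tilde H^{j-1}(\bar X\setminus U)\to\tilde H^{j-1}(\bar X\setminus U').$$
In the chain
$$\bar X\setminus U'\ \subset\ \bar X\setminus Cl\,U\ \subset\ \bar X\setminus U,$$
the first space is compact and the second has the homotopy type of a CW complex. So the inclusion factors, up to homotopy, through a finite complex. As $R$ is Noetherian, the image of $H^j_c(U)\to H^j_c(U')$ is finitely generated.

Now $\varinjlim_s H^j_c(N_s(C))=H^j_c(X)=0$, so the finitely many generators all die in some $H^j_c(N_s(C))$. Take $t=s+\operatorname{diam}C$. For $x\in C$ we have $B_r(x)\subset U\subset N_s(C)\subset B_t(x)$, and the lemma follows. ∎

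The next statement is the single-degree form of [Dr, Lemma 3], which goes back to [BM]. Our proof is a chase of Leray–Weil type in the classical Mayer–Vietoris resolution. The balls grow at each step, and so does their multiplicity, but the number of steps depends only on the multiplicity of the initial cover.

**Lemma 2.** *Suppose $H^j_c(X)=0$ for all $j\ge q$. Then there is $\rho>0$ such that $H^q_c(U)\to H^q_c(N_\rho(U))$ is zero for every open $U\subset X$.*

*Proof.* As in [GO], take a maximal set $E\subset X$ whose points are at mutual distance at least $1$. Then $N_1(E)=X$. Each set $E\cap B_1(y)$ is isometric to a $1$-separated subset of the totally bounded set $N_1(C)$. Hence it has at most $m$ points, with $m$ independent of $y$.

Given $U$, put $D=E\cap N_1(U)$, so that
$$U\subset N_1(D),\qquad N_r(D)\subset N_{r+1}(U).\tag{1}$$
Order $D$ linearly. For $r\geq1$, $p\ge0$ and finite nonempty $\sigma\subset D$, put
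$$B_r^\sigma=\bigcap_{x\in\sigma}B_r(x),\qquad \mathcal C^r_p=\bigoplus_{|\sigma|=p+1}R_{B_r^\sigma}.$$
Alternating sums of inclusions give a complex of sheaves
$$\cdots\xrightarrow{\partial}\mathcal C^r_1\xrightarrow{\partial}\mathcal C^r_0\xrightarrow{\partial}R_{N_r(D)}\to0.$$
Its stalk at $y\in N_r(D)$ is the augmented chain complex of the simplex with vertex set $D\cap B_r(y)$, and its other stalks are zero. So it is exact. The image sheaves $\mathcal K^r_p=\partial\,\mathcal C^r_p$ therefore fit into exact sequences
$$0\to\mathcal K^r_{p+1}\to\mathcal C^r_p\to\mathcal K^r_p\to0,\tag{2}$$
compatible with increasing $r$. We have $\mathcal K^r_0=R_{N_r(D)}$. Also $\mathcal K^1_m=0$, because $\mathcal C^1_m=0$ by the choice of $m$.

By downward induction on $p=m,\dots,0$ we find $r_p\ge1$, independent of $U$, such that
$$H^{q+p}_c(X;\mathcal K^1_p)\to H^{q+p}_c(X;\mathcal K^{r_p}_p)\quad\text{is zero.}\tag{3}$$
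In view of (1), the case $p=0$ proves the lemma with $\rho=r_0+1$.

Start with $r_m=1$. Suppose $r=r_{p+1}$ has been found, and put $j=q+p$. Take $t$ from Lemma 1 for these $j$ and $r$, and put $s=t+2r$. If $B^\sigma_r\ne\emptyset$, then $\operatorname{diam}\sigma<2r$, so for any $x\in\sigma$
$$B_r^\sigma\subset B_r(x)\subset B_t(x)\subset B_s^\sigma.$$
Thus $H^j_c(B^\sigma_r)\to H^j_c(B_s^\sigma)$ is zero for every $\sigma$. Summing over $\sigma$ gives the left zero in the following commutative diagram. The right zero is the induction hypothesis, and the rows come from (2).
$$
\begin{CD}
@. H^j_c(X;\mathcal K^1_p) @>>> H^{j+1}_c(X;\mathcal K^1_{p+1})\\
@. @VVV @VV0V\\
H^j_c(X;\mathcal C^r_p) @>>> H^j_c(X;\mathcal K^r_p) @>>> H^{j+1}_c(X;\mathcal K^r_{p+1})\\
@V0VV @VVV @.\\
H^j_c(X;\mathcal C^s_p) @>>> H^j_c(X;\mathcal K^s_p) @.
\end{CD}
$$
Take a class in $H^j_c(X;\mathcal K^1_p)$. By exactness of the middle row, its image in $H^j_c(X;\mathcal K^r_p)$ comes from $H^j_c(X;\mathcal C^r_p)$. Hence it dies in $H^j_c(X;\mathcal K^s_p)$. This is (3) with $r_p=s$, and $s$ does not depend on $U$. ∎

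It remains to pass to the boundary. Detecting classes on $Z$ by an injective coboundary is an idea of [BM, Proposition 2.6]; see also [Dr, Lemma 2]. The set $Y$ below plays the role of the geodesic cone in [GO].

*Proof of Theorem 1.* Taking $V=Z$ in the definition gives $\dim_RZ\ge gcd_R(Z)\ge0$. For the converse, let $k>gcd_R(Z)$ and let $V\subset Z$ be open. We must show that $H^k_c(V)=0$.

Since $\bar X$ is contractible, $H^{i+1}_c(X)\cong H^i(Z)=0$ for all $i\ge k$. Let $\rho$ be given by Lemma 2 for $q=k+1$.

Let $c_t$ be a contraction of $\bar X$, let $H_t$ be the Z-set homotopy, and put $h_t=H_t\circ c_t$. Then $h_0$ is the identity, $h_1$ is constant, and $h_t(\bar X)\subset X$ for $t>0$. Put
$$A=Z\setminus V,\qquad Y=h(A\times[0,1]),\qquad W=\bar X\setminus Y.$$
The set $Y$ is compact and $Y\cap Z=A$, so $W$ is open and $W\cap Z=V$.

The homotopy $h$ deforms the inclusion $(Z,A)\to(\bar X,Y)$, through maps of pairs, to a constant map. As $k\geq1$, the induced map $H^k_c(W)\to H^k_c(V)$ is zero. By (a),
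$$\delta:H^k_c(V)\to H^{k+1}_c(W\cap X)\quad\text{is injective.}$$

Now put
$$W'=W\setminus Cl_{\bar X}N_\rho(Y\cap X),\qquad U=W'\cap X.$$
Then $N_\rho(U)\subset W\cap X$, and by $(*)$ we still have $W'\cap Z=V$. Naturality for $(W',V)\subset(W,V)$ factors $\delta$ as
$$H^k_c(V)\to H^{k+1}_c(U)\to H^{k+1}_c(N_\rho(U))\to H^{k+1}_c(W\cap X).$$
The middle arrow is zero by Lemma 2. So $\delta$ is both zero and injective, and $H^k_c(V)=0$. ∎

*Remark.* The proof works for any commutative Noetherian ring $R\ne0$. It does not use proper discontinuity of the action, so it also covers the non-discrete cocompact settings of [GO] and [GM].

The proof does not use finite-dimensionality of $Z$ either. Adding that fact gives the following known consequence, pointed out in [Mo].

**Corollary 1.** *For a $\mathcal Z$-structure with $Z\neq\emptyset$, both numbers in Theorem 1 are finite, and the covering dimension of $Z$ equals $gcd_{\mathbf Z}(Z)$.*

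*Proof.* By Moran's theorem [Mo, Theorem A], the boundary of a $\mathcal Z$-structure has finite covering dimension. For a finite-dimensional compactum one has $\dim_RZ\le\dim Z$, and $\dim Z=\dim_{\mathbf Z}Z$ by Alexandroff's theorem [HW, Chapter VIII]. Now apply Theorem 1. ∎
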